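# Planar product structure in logarithmic parallel time, with optimal widths

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Dujmović, Joret, Micek, Morin, Ueckerdt and Wood [2], building on Pilipczuk and Siebertz [6], proved that every planar graph G is a subgraph of H ⊠ P, where P is a path and H has treewidth at most 8. Morin [1] computed such an embedding in O(n log n) time.

The least possible treewidth of H is the *row treewidth* of G. Equivalently, we seek a *layering* ℓ: V(G) → ℤ, which changes by at most 1 along each edge, and a partition 𝒫 with at most one vertex of each part in each layer, minimising tw(G/𝒫). A *BFS layering* is the distance from a vertex. The *geodesic treewidth* of G is the least tw(G/𝒫) over partitions into shortest paths.

**Best previous results.**

- Ueckerdt, Wood and Yi [3] reduced 8 to 6. Their parts are vertical paths in a BFS tree, so their bound also holds for geodesic treewidth.
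- Bose, Gouin, Morin and Odak [4] compute this partition in O(n) sequential time. Their recursion, like Morin's, can have linear depth.
- The best lower bound on the maximum row treewidth of planar graphs was 3 [2]. For geodesic treewidth it was 5, due to Merker, Scherzer and Schneider [5].

**New results.** Linear sequential time is optimal. We reduce the parallel time to logarithmic, and we determine the best width attainable with a BFS layering. Our parallel model is the CRCW PRAM, and *work* is the total number of operations.

**Theorem 1.** Let G be an n-vertex planar graph.

(a) An embedding G ⊆ H ⊠ P with tw(H) ≤ 6 can be computed in O(log n) time with polynomially many processors. For a plane triangulation given with a BFS tree, it can be computed in O(log n) space.

(b) There is an embedding G ⊆ H ⊠ P in which H has a tree-decomposition of width 7 and height O(log n). For a plane triangulation given with a BFS tree, it can be computed in O(log n) time and O(n) work.

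Part (b) improves the width, the work and the recursion depth of Morin's algorithm simultaneously. The BFS tree can be found in linear sequential time, or in polylogarithmic time with linearly many processors [11].

**Theorem 2.** There is a planar graph G\* with the following properties.

(A) Its row treewidth is at least 5.

(B) For every BFS layering, every partition with at most one vertex of each part in each layer has a quotient of treewidth at least 6.

(C) Its geodesic treewidth is 6.

Thus the maximum geodesic treewidth of planar graphs is exactly 6, which closes the gap left in [5]. The width in Theorem 1(a) is optimal for BFS layerings, even if parts may be disconnected. The next theorem shows the same for Theorem 1(b).

**Theorem 3.** There are arbitrarily large n-vertex planar graphs such that, for every BFS layering and partition as in (B), every width-6 tree-decomposition of the quotient has height Ω(√n).

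For arbitrary layerings, the maximum row treewidth of planar graphs is now 5 or 6. We do not decide which.

## 2. The algorithms

We use the tripods of [2, 6], the five-sided regions of [3], and the idea from [4] of locating tripods by lowest common ancestor (lca) queries in the dual tree. The new step is Lemma 6, which balances the recursion.

Let G be a plane triangulation with a spanning tree T rooted at r. A path is *vertical* if it runs from a vertex to one of its ancestors. Every vertex is its own ancestor. We construct a partition 𝒫 into vertical paths. If T is a BFS tree, mapping each vertex to its part and its depth embeds G in (G/𝒫) ⊠ P.

### 2.1 Splits and marks

Call the edges outside T *chords*. Let D be the dual spanning tree, whose nodes are the faces and whose edges are the chords. Extend D by one leaf for each of the two *sides* of each edge of T, attached to the face on that side. Every face now has three branches in D.

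Order the leaves cyclically by walking around T. We use two standard facts.

- Each chord divides the leaves into two cyclic intervals.
- The path in D between the two sides of a tree edge e crosses exactly those chords that have exactly one end below e.

Initially {r} is the only part. A vertex is *used* if it belongs to a part. To *split* a chord xy, make a part of the unused ancestors of x, and then a part of the still unused ancestors of y. Empty parts are discarded. The *link* of a new part is the tree edge from its top vertex to that vertex's parent.

Let K consist of the used vertices, the tree edges between them, and the split chords. It is a connected plane graph. Its faces correspond to the components of D minus the split chords, which we call *regions*. A split changes K only inside one region, so regions can be processed independently. A region with only one face is finished, and we ignore it.

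The *marks* of a region are

- the split chords incident with it, regarded as leaves of the region, and
- the sides of links that lie in it.

The *bag* of a split consists of the parts on the boundary of the region being split, together with the new parts. Its parent is the split that created this region.

Once all chords are split, every vertex is used, because each leaf of T is incident with a chord. The bags then form a tree-decomposition of G/𝒫. Indeed, each edge is covered when it enters K, and each part in a non-root bag is either new or belongs to the parent bag.

Call two vertices *tied* if they have a common unused ancestor.

**Lemma 4.**

(i) The boundary of a region with m ≥ 1 marks meets at most m parts.

(ii) If x and y are not tied, splitting xy adds at most 3 marks on each side of xy.

(iii) If they are tied, all old marks lie on one side. That side gains at most 4 marks, and the other gains at most 2.

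*Proof.* The boundary walk changes part only when it traverses a mark. This proves (i).

In (ii), each new link has exactly one of x, y below it. So each side receives the chord and one side of each new link.

In (iii), the fundamental cycle of xy avoids K, so K lies on one side of it. That side receives both sides of the first link. The second link, if there is one, and the chord each contribute one mark to each side. ∎

**Lemma 5.** Suppose the branches at a face f contain m₁, m₂ and m₀ of the m marks of its region, where m₁, m₂ ≥ 1. The chords of f can be split so that the resulting regions in these branches have at most

m₁ + 3, m₂ + 4 and m₀ + 3

marks. If m₀ ≥ 1, the middle bound improves to m₂ + 3. The bags have size at most max(m + 2, m₀ + m₂ + 4).

*Proof.* Write f = abc, where ab, ac and bc lead to branches 1, 2 and 0.

An edge of f with marks on both sides has untied ends. For an unsplit chord this follows from Lemma 4(iii). Otherwise its branch is a single marked leaf, so both ends are used.

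Split ab, ac and bc in this order, skipping tree edges and chords already split. This creates the parts of a, b and c in this order. Among these three vertices:

- only a is below the link of a's part;
- only c is below the link of c's part;
- b, and possibly c, is below the link of b's part, and c is not if m₀ ≥ 1.

Each link gives one mark to each of the two branches whose edge has exactly one end below the link. Each branch also receives at most one chord. This gives the bounds on marks.

The bag of ab has size at most m + 2. Afterwards the region of f has at most m₀ + m₂ + 3 marks, and at most one further part is created. ∎

**Implementation.** Describe a region by its marks, storing the top vertices of the parts that contain their ends.

Between consecutive marks, the boundary walk stays in one vertical path. It cannot turn back, since every vertex of K other than r has degree at least 2. So its lowest vertex is an end of a mark.

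Consequently, if x lies on a face of the region, its lowest used ancestor is the lowest of the vertices lca(x, q), where q ranges over r and the ends of the marks. Ancestor tests identify the part containing this vertex. A level-ancestor query gives the top of the new part.

Whenever we apply Lemma 5, the face f will be the median in D of three marks, or of two marks and a given chord. Hence each step takes O(1) lca and level-ancestor queries in T and D.

### 2.2 Proof of Theorem 1(a)

Split any chord. Then process each region according to its number m of marks, maintaining m ≤ 5.

- If m ≤ 2, take a face incident with a mark and split one of its unsplit chords. This face has two used vertices, so Lemma 4(ii) applies.
- If m is 3, 4 or 5, some face has (m₁, m₂, m₀) equal to (1,1,1), (2,1,1) or (2,2,1), respectively. Apply Lemma 5 there.

All new regions have at most 5 marks, and all bags have size at most 7.

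Make all choices lexicographically. A region has an O(log n)-bit description, and the tree queries take logarithmic space. To find the bag, parent and new parts of a chord e, run the procedure while retaining only the region that contains e. No stack is needed. Doing this for every chord proves the space bound.

Now let G be any planar graph with at least three vertices. Make it connected and embed it, which takes logarithmic space [9, 10]. In each face, with boundary walk x₁…xₖ, add a cycle y₁…yₖ, the edges yᵢxᵢ and yᵢxᵢ₊₁, and a vertex adjacent to all the yᵢ. The result is a simple triangulation with O(n) vertices that contains G.

A BFS tree is obtained from O(log n) rounds of Boolean matrix products, each taking constant parallel time. Every logspace function can be computed in O(log n) time with polynomially many processors. This proves (a). ∎

### 2.3 Proof of Theorem 1(b)

**Lemma 6.** Let e be any unsplit chord in a region with at most 6 marks. With O(1) splits, all with bags of size at most 8, we can split e and leave only regions with at most 6 marks.

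*Proof.* Let m be the number of marks of the current region of e. While e is unsplit and one side of e has at least 4 marks, perform the following round.

Walk from e into that side, always entering a forward branch with at least 4 marks. The walk stops at a face f whose forward branches have m₁ and m₂ marks, where

3 ≥ m₁ ≥ m₂ and m₁ + m₂ ≥ 4.

Thus m₁ ≥ 2 and m₂ ≥ 1, and the backward branch has m₀ ≤ m − 4 marks.

Unless (m₁, m₂, m₀) = (3,3,0), apply Lemma 5. Bags have size at most 8 and regions have at most 6 marks. Either e is now split, or its region has at most m₀ + 3 ≤ m − 1 marks.

In the case (3,3,0), split only the chord of f leading to the first branch. By Lemma 4, both sides have at most 6 marks. If there is a next round, its walk reaches f again. It either stops there with m₂ = 1, or continues and stops with m₀ ≥ 1. So that round reduces m.

The case (3,3,0) requires m = 6, so there are at most four rounds.

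If e is still unsplit, both its sides have at most 3 marks. Split it. If its ends were not tied, we are done. Otherwise m ≤ 3, and one side may now have 7 marks, but its boundary meets at most 5 parts. Such a region has a centroid face whose three branches each contain between 1 and 3 marks. Apply Lemma 5 there. This creates at most 3 parts, so bags have size at most 8, and all resulting regions have at most 6 marks. ∎

Now process the regions in parallel phases. A region is incident with at most 6 split chords, so the leaves of D in it form at most 6 cyclic intervals. In one phase, take the middle leaf of each interval, and use Lemma 6 to split the chords of its face.

This takes O(1) splits per region and halves the maximum interval length. After O(log n) phases, no unfinished region contains a leaf of D. Such a region has at most 4 faces, and O(1) further splits finish it. The tree-decomposition therefore has width at most 7 and height O(log n).

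Trees can be preprocessed in O(log n) time and O(n) work for constant-time lca [7] and level-ancestor [8] queries. Each of the 2n − 5 splits then costs O(1). A region is handled by a processor assigned to the corresponding side of the chord that created it. Finally, prefix sums over the lengths of the parts, and one level-ancestor query per vertex, list all the parts.

For general planar G, first triangulate as in Section 2.2. This proves (b). ∎

## 3. The lower bounds

The idea is to force any narrow decomposition to sweep along a long grid with a front made of only two parts. Such a front advances only in small steps. It then cannot pass a vertex whose part has to stay in the front.

### 3.1 The graph

Put B = 6·201, and let Δ be a sufficiently large constant. Take a grid with Δ³ rows and 100 columns, and add one diagonal in each square. Number the rows downwards. Form G₀ as follows.

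1. Add a vertex u adjacent to all of column 1.
2. Divide the rows into *blocks* of Δ consecutive rows. For each block, add a vertex w adjacent to its vertices in column 100, and a vertex y adjacent to w.
3. Divide the blocks into *groups* of Δ consecutive blocks. For each group, add a vertex z adjacent to its vertices y.
4. Within each group, join consecutive vertices y by paths of length 3. Their union is the group's *rail*.
5. Add a vertex v adjacent to u and to every z.

This graph is planar: draw u to the left of the grid, the other new vertices to the right, and the edge uv over the top.

A *brick* consists of a block, its vertices w and y, and the inner vertices of the following rail segment, if there is one. We regard a group as including its bricks and its vertex z.

Let G\* consist of Δ copies of G₀ with their vertices u identified. Every vertex is within distance 100 of u. Vertices outside the grids are within distance 4, and those of column 100 are within distance 5.

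Suppose a partition 𝒫 violates Theorem 2(A), (B) or (C). We call these Cases A, B and C. Then tw(G\*/𝒫) ≤ k, where k = 4 in Case A and k = 5 otherwise. In every case, each part has at most 201 vertices.

### 3.2 Removing the parts in order

Root a width-k tree-decomposition of the quotient. Order the parts by the depth of their highest bags, and remove the t-th part at *time* t. A set is *untouched* if none of its vertices has been removed. A *territory* is a component of the remaining graph. Write N(C) for the set of neighbours of C outside C.

**Lemma 7.** Let k ≤ 6 and let C be a territory.

(i) N(C) meets at most k parts, so |N(C)| ≤ B.

(ii) Among disjoint connected sets that each meet C ∪ N(C), all but B are contained in C. All but 2B are still untouched one step later.

*Proof.* The bags containing parts that meet C form a subtree. Its root τ is the highest bag of one of these parts. A part meeting N(C) occurs in this subtree, and its highest bag is no deeper than τ. So it occurs in τ, which proves (i).

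In (ii), a set not contained in C contains a vertex of N(C). One further step removes at most 201 vertices. ∎

We apply (ii) three times, each time to the territory of a vertex just before that vertex is removed.

First, when u is removed, some copy of G₀ − u is untouched. In Case B, choose such a copy that does not contain the BFS root. Restrict attention to this copy of G₀, in which u forms a part U by itself. In Cases A and B, shift the layering so that ℓ(u) = 0. Then ℓ ≥ 0 in Case B.

Second, when v is removed, choose an untouched group with more than B groups above it and more than B below it. From now on z belongs to this group. Let V and Z be the parts containing v and z. The parts U, V and Z are distinct.

Third, at the time t₀ when z is removed, all but 2B bricks of its group are untouched.

Call a part *old* if it is U, V or Z, or if it meets a row within B rows of a grid vertex of Z. The number of vertices in old parts is bounded independently of Δ. So there is a run I of consecutive bricks of this group that is untouched at time t₀ and disjoint from all old parts. By increasing Δ, we can make I as long as we wish.

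### 3.3 Cuts

A *cell* is a component of the remaining grid. A *cut* of a territory C is a grid path from column 1 to column 100 that is contained in N(C). It spans at most B rows.

Let X be a cell containing a whole row, and let top(X) be the first row it meets. If top(X) > 1, then X has an *upper cut*. This is a cut that lies between row top(X) − 1 and the first whole row of X, and meets row top(X) − 1.

To see this, consider the rectangle between these two rows. Every top-to-bottom path in it meets N(X), so the Hex lemma gives a left-to-right path in N(X). This path must reach row top(X) − 1, since otherwise it would cross X. Symmetrically, X has a *lower cut* unless it meets the last row.

To each cut we assign a *pair* of distinct parts that meet it.

**Cases A and B.** Call the vertices in layers 6 and −6 *anchors*. A part has at most two anchors in Case A, and at most one in Case B.

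A cut has at least 100 vertices, and at most 6·13 of them satisfy |ℓ| ≤ 6. Both its ends satisfy |ℓ| ≤ 5. So it contains two anchors in the same layer. Their parts form its pair.

**Case C.** A *left part* is one that meets column 10, and a *right part* is one that meets column 90. The pair of a cut consists of the parts of one of its vertices in each of these columns. We need two facts.

**(C1)** A left part is not a right part. Hence it lies in the grid and spans at most 201 rows.

Indeed, vertices in columns 10 and 90 are at distance at most 25. A path between them that avoids u has length at least 80.

**(C2)** If a part Q contains a rail vertex of I, then its vertices in column 90 lie within 201 rows of each other.

Suppose two of them, a and b, are further apart. Then the subpath aQb contains a vertex q outside the grid. Note that Q avoids u and z, because it meets I.

If aQb meets the rail, it contains a length-3 segment between two vertices y at distance 2. Otherwise, the subpath of Q from q to the rail passes through a or b. It then has length at least 22, although its ends are at distance at most 8. Both alternatives contradict Q being a shortest path.

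### 3.4 The front has two parts and moves slowly

Call a cell at a time t ≥ t₀ *good* if it contains the block of an untouched brick of I and misses the first row of I. Its upper cut lies in I.

**Lemma 8.** Let X be a good cell with territory C, and let {A₁, A₂} be the pair of its upper cut. Then N(C) meets the four distinct parts U, Z, A₁ and A₂. Moreover:

- In Case A, it meets no other part. The cell X has a lower cut, and each Aᵢ has one anchor on each of the two cuts.
- In Case B, it meets exactly one other part, which is old.
- In Case C, it meets exactly one other part, which is V or the left part of the lower cut.

*Proof.* The untouched brick is adjacent to u and z. The parts A₁ and A₂ meet I, so they are not old.

Suppose X meets the last row. Then it meets more than B groups below I. By Lemma 7(ii), C contains one of them, so v ∈ N(C). This is impossible in Case A, and it proves the claim in Cases B and C.

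Otherwise X has a lower cut, separated from the upper cut by a whole block. If Z belongs to its pair, then the other member is old.

In Case A, that other member would be a fifth part. So the lower pair is {A₁, A₂}.

In Case B, the two pairs are disjoint, because each part has at most one anchor. Since N(C) meets at most five parts, the lower pair contains Z.

In Case C, (C1) shows that the left part of the lower cut differs from U, Z, A₁ and A₂. ∎

For a good cell X with territory C, the lemma has two consequences.

**(K1)** A vertex of I ∩ N(C) outside the grid belongs to A₁ or A₂. In Case C it belongs to the right part.

**(K2)** C has no cut that lies in I and entirely more than 3B rows above top(X).

For (K2) in Cases A and B, the pair of such a cut would be {A₁, A₂}. But all anchors of these parts lie on the upper and lower cuts of X. In Case C, its left part would be the left part of one of those two cuts, contrary to (C1).

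**Lemma 9.** Let X′ ⊆ X be good cells at times s and s − 1, with territories C′ and C. In Case C, assume also that N(C′) contains a rail vertex of I. Then top(X′) ≤ top(X) + 3B.

*Proof.* Let a′ and a be the upper cuts. Some part A in the pair of a′ was removed before time s, so it meets N(C). It is not old. In Case C it is not the left part of the lower cut of X, since an untouched block of X′ separates that cut from a′. By Lemma 8, A belongs to the pair of a.

In Cases A and B, A has exactly one anchor above this block, and that anchor lies on both a and a′.

In Case C, if A is a left part, apply (C1). Otherwise A contains a rail vertex by (K1), and (C2) applies.

In every case a and a′ come within 201 rows of each other. The bound follows. ∎

### 3.5 Proof of Theorem 2

Let J₀ be I without its first and last B + 1 bricks. For i = 1, 2, 3, we construct a run Jᵢ ⊆ Jᵢ₋₁ that is untouched at a time tᵢ > tᵢ₋₁.

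Choose a *marker* row in the first brick of Jᵢ₋₁, and another in its last brick. Choose each marker more than 10B rows away from

- both ends of its block, and
- every row met by the part containing that brick's vertex w.

This is possible because Δ is large.

Let tᵢ be the first time at which no cell meets both markers. By Lemma 7(ii), all but 2B of the bricks strictly between them are untouched at time tᵢ. Let Jᵢ be a longest run of these bricks. If I is long enough, J₃ is nonempty.

Let Xᵢ be the cell at time tᵢ that contains the rows of Jᵢ. It misses one of the two markers. In two of the three rounds, say i < j, it misses a marker on the same side. Our arguments are symmetric between up and down, so assume this is the upper side.

Let ρ be the upper marker of round j, and let w belong to its brick. Put X′ = Xⱼ, with territory C′. Let X be the cell at time tⱼ − 1 that contains X′. Both cells lie in Xᵢ, so both are good. Furthermore,

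top(X) ≤ ρ < top(X′).

In Case C we must check the extra hypothesis of Lemma 9. Suppose N(C′) contains no rail vertex of I. Then C′ contains the rail throughout I. By Lemma 7(ii), it contains one of the first B + 1 bricks of I. The cell of that brick lies outside Xᵢ, so it misses the rows of Jᵢ. Its lower cut therefore lies in I, more than 10B rows above ρ. This contradicts (K2).

So in all three cases Lemma 9 gives

ρ < top(X′) ≤ ρ + 3B.

Thus X′ meets more than B rows of the block of ρ, and it contains one of them. Hence w ∈ C′ ∪ N(C′).

If w ∈ N(C′), then by (K1) its part meets the upper cut of X′. It therefore meets a row within 4B rows of ρ, contrary to the choice of ρ.

If w ∈ C′, then C′ contains one of the first B + 1 rows of the block, by Lemma 7(ii). The cell of that row lies in Xᵢ, so it has an upper cut in I. This cut is more than 3B rows above top(X′), contrary to (K2).

This proves the three lower bounds. The matching upper bound in (C) is from [3]. ∎

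### 3.6 Proof of Theorem 3

Take a triangulated grid with M rows and 100 columns. Join u to column 1, and join v to u and to column 100. Take Δ copies sharing u, so that n = Θ(M).

Consider a width-6 decomposition of height h ≥ 1, and remove the parts in order as before. Along a nested sequence of territories, the highest bags of the parts removed lie on one root-to-leaf path. So a nested sequence of cells changes O(h) times.

As in Section 3.2, choose a copy that avoids the BFS root and is untouched when u is removed. In it, choose a run I of Ω(M) rows that is untouched when v is removed. Anchors and pairs are defined as in Case B.

Call a cell *inner* if it contains a row of I and misses both end rows of I. Its two cuts have disjoint pairs. These four parts, with the parts of u and v, are all the parts adjacent to its territory. Hence each cut of an inner subcell at the next time shares an anchor with the corresponding old cut. So each change reduces the number of rows met by at most 4B. An inner subcell exists whenever the cell meets more than 2B rows. Every inner cell therefore meets O(h) rows.

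When any cell changes, all but 2B of the rows of I that it meets remain untouched, and they lie in at most 2B + 1 cells. The inner cells among these contain O(h) rows in total. At most one of these cells meets each end row of I.

Thus, when the end rows of I are first separated, either |I| = O(h), or some cell meets just one of them and contains at least |I|/2 − O(h) rows of I. Each later change costs this cell O(h) rows, and eventually no rows remain. Hence |I| = O(h²), and h = Ω(√n). ∎
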